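\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GQ}{G_{\mathbb{Q}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{Im}
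\DeclareMathOperator{\re}{Re}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}

\title{Simpler proofs of the index formula and multiplicity one for Eisenstein ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoo computed the index of an Eisenstein ideal of square-free level $N$ and bounded the dimension of the kernel of an Eisenstein maximal ideal on $J_0(N)$. We give simpler proofs of these theorems under the same hypotheses. The index is read off from constant terms at levels $N$ and $2N$, with no level lowering and no computation of the order of a cuspidal divisor. For the kernel, we replace the deepest input, Vatsal's theorem on multiplicative subgroups, by a short argument with Siegel's lemma and Ihara's lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The coefficients of the cusp form $q\prod_{n\ge1}(1-q^n)^2(1-q^{11n})^2$ of level $11$ satisfy
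$$
a_r\equiv 1+r \pmod 5
$$
for all primes $r\ne 11$. Mazur \cite{M77} explained the congruences of this kind at every prime level $N$. He showed that the index of the Eisenstein ideal is the numerator of $\frac{N-1}{12}$, and that each maximal ideal containing it has a two-dimensional kernel on $J_0(N)$. Yoo \cite{Y1} found analogues of both results at square-free level. This article gives simpler proofs of the three theorems stated in the introduction of \cite{Y1}.

Let $N>1$ be square-free, and let $\T\subseteq\mathrm{End}(J_0(N))$ be the Hecke ring. For a divisor $M$ of $N$, let $I_M\subseteq\T$ be the ideal generated by
$$
U_p-1\quad(p\mid M),\qquad U_p-p\quad(p\mid N/M),\qquad T_r-r-1\quad(r\nmid N),
$$
where $p$ and $r$ denote primes. For square-free $L$, put $\varphi(L)=\prod_{p\mid L}(p-1)$ and $\psi(L)=\prod_{p\mid L}(p+1)$. After the preliminaries of \S\ref{sec:prelim}, we prove the index formula in \S\ref{sec:index}.

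\begin{thm}[Yoo]\label{thm:index}
Let $M>1$, and let $m$ be the numerator of $\varphi(N)\psi(N/M)/24$. Then
$$
(\T/I_M)\otimes\Z_y\simeq(\Z/m\Z)\otimes\Z_y\qquad\text{for every prime } y\nmid 2N.
$$
\end{thm}

In \S\ref{sec:mult} we consider a maximal ideal $\m$ of residue characteristic $\ell\nmid 6N$ which is \emph{Eisenstein}, that is, contains $T_r-r-1$ for all primes $r\nmid N$. Let $S_N$ be the set of primes dividing $N$, and $S_\m$ the set of primes where $J_0(N)[\m]$ ramifies. Write $\varpi_\ell(S)$ for the number of $p\in S$ with $p\equiv\pm1\pmod\ell$. Let $s(\m)$ and $s_0(\m)$ count the $p\in S_N$ with $U_p-1\in\m$ and with $p\equiv1\pmod\ell$, respectively. Put $\varpi_0(\m)=s(\m)$ if these two numbers agree, and $\varpi_0(\m)=0$ if not.

\begin{thm}[Yoo]\label{thm:one}
If $\varpi_\ell(S_N)=1$, then $\dim J_0(N)[\m]=2$.
\end{thm}

\begin{thm}[Yoo]\label{thm:bound}
In general,
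$$
\max\{1+\varpi_0(\m),\,2\}\le\dim J_0(N)[\m]\le 1+\varpi_0(\m)+\varpi_\ell(S_\m).
$$
\end{thm}

In \cite{Y1} the lower bound for the index comes from the order of a cuspidal divisor, which is computed with eta quotients in \cite{Y2}. (The latter paper also treats odd $y\mid N$, which we do not.) For $M=N$ the upper bound uses the level-lowering lemma of Mazur and Ohta \cite{M77,Oh14}, and Mazur's study of forms over finite rings with constant $q$-expansion. It is well known that the residue sequence can replace the cuspidal divisor, as in Lang--Wake \cite{LW22}; see also Ribet--Wake \cite{RW22}. We follow that route. It still leaves constant $q$-expansions to be excluded, which \cite{RW22} does for $y\ge5$ by level lowering or by a theorem of Katz. Our observation is that it suffices to take the constant term of $F(z)-F(2z)$ at the cusp $0$. One more constant term settles $y=3$. So Theorem \ref{thm:index} needs only the good reduction of modular curves and the duality between $\T$ and cusp forms.

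The proofs of Theorems \ref{thm:one} and \ref{thm:bound} in \cite{Y1} use Mazur's constancy theorem, the component groups of $J_0(N)$, and the extension groups computed by Brumer and Kramer \cite{BK14}. Above all they use Vatsal's theorem \cite{Va05} that multiplicative subgroups of odd order lie in the Shimura subgroup, which rests on CM points and Hida's non-vanishing theorem for Hecke $L$-values. Wake and Wang-Erickson \cite{WWE21} later found the exact dimension in several cases by proving $R=\T$ theorems. We use none of these results. We keep Mazur's analysis of the \'etale part of $J_0(N)[\m]$ and Yoo's plan of counting ramified extensions, and we prove the required case of Vatsal's theorem directly. Besides the standard theory of modular curves and their Jacobians, the main results we quote are Ihara's lemma and Herbrand's theorem.

Our proof of Vatsal's theorem borrows two ideas. The first, from Stevens \cite{St89}, is that \'etale isogenies preserve the integrality of $q$-expansions. The second, from the proof of the unbounded denominators theorem by Calegari, Dimitrov and Tang \cite{CDT25}, is to play the dilates $h(dz)$ of one non-congruence function against a dimension bound for integral $q$-series. Chi, Liu and Nie \cite{CLN26}, following Yin, have applied that theorem itself to lifts through \'etale isogenies. We do not need it. For a cyclic covering of degree $\ell$, dilating by $t$ primes already produces an extension of degree $\ell^{2^t}$. Hence any bound polynomial in the level suffices, and such a bound is elementary (Lemma \ref{lem:count}).

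\subsection{Notation}
We write $X=X_0(N)$, $J=J_0(N)$ and $\GQ=\Gal(\overline\Q/\Q)$. The mod $\ell$ cyclotomic character is $\omega$, and $\cI_p\subset\GQ$ is an inertia group at $p$. The upper half plane is $\fh$, and $q=\exp(2\pi iz)$. For $R\subseteq\Q$, let $M_2(L,R)$ and $S_2(L,R)$ be the modular forms and the cusp forms of weight $2$ on $\Gamma_0(L)$ with $q$-expansion in $R[[q]]$. We identify a form $g$ with the differential $g\,dq/q$. The M\"obius function is $\mu(k)$.

\section{Eisenstein series and Eisenstein subgroups}\label{sec:prelim}
Theorem \ref{thm:index} uses only \S\S\ref{ss:hecke}--\ref{ss:eis}.

\subsection{Hecke operators}\label{ss:hecke}
Let $\alpha_p,\beta_p:X_0(Lp)\to X_0(L)$ be induced by $z\mapsto z$ and $z\mapsto pz$. As in \cite{Y1} we use Picard functoriality, so $T_p=\beta_{p,*}\alpha_p^*$, written $U_p$ if $p\mid N$. This formula defines actions on divisors, on functions (by the norm) and on differentials (by the trace), compatibly with residues and logarithmic derivatives. On modular forms it is the usual operator. The pairing $(T,f)\mapsto a_1(Tf)$ between $\T$ and $S_2(N,\Z)$ is perfect \cite[Theorem 2.2]{R83}.

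\subsection{Residues}
Let $a(g;c)$ be the constant term of a form $g$ at a cusp $c$. The residue of $g$ at $c$ is $a(g;c)$ times the width of $c$. We collect the residues in a divisor $\Res(g)$. The following lemma is standard.

\begin{lem}\label{lem:res}
Let $y\nmid 2N$ be a prime, $R=\Z_{(y)}$, and $L\in\{N,2N\}$. Then $\Res$ maps $M_2(L,R)$ onto the group of $R$-linear combinations of cusps of degree $0$. In particular, all constant terms of a form in $M_2(L,R)$ lie in $R$.
\end{lem}

\begin{proof}
The curve $X_0(L)$ has a smooth projective model $\cX$ over $R$ with geometrically connected fibers, and $q$ is a formal parameter along $\infty$ \cite{DR73,KM85}. For these $L$ the cusps are rational. They give disjoint sections, whose sum we call $C$. As the special fiber is integral, a section of $\Omega^1(C)$ that is not divisible by $y$ has non-zero $q$-expansion modulo $y$. Hence $M_2(L,R)=H^0(\cX,\Omega^1(C))$. The residue sequence gives an exact sequence
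$$
H^0(\cX,\Omega^1(C))\xrightarrow{\ \Res\ }\bigoplus_{\text{cusps}}R\longrightarrow H^1(\cX,\Omega^1)=R,
$$
in which the last map is the sum. Finally, the widths divide $L$, so they are units in $R$.
\end{proof}

\subsection{Eisenstein series}\label{ss:eis}
Let $e=-\frac1{24}+\sum_{n\ge1}\sigma_1(n)q^n$. Recall that $e(z)+1/(8\pi\im z)$ transforms with weight $2$ under $\mathrm{SL}_2(\Z)$. For a divisor $M>1$ of $N$, put
$$
E=\sum_{k\mid N}\mu(k)\,(k,M)\,e(kz),\qquad
C_M=\sum_{d\mid M}\mu(d)\,[1/d],\qquad
\rho=\frac{\varphi(N)\psi(N/M)}{24}.
$$
Since $M>1$, we have $\sum_k\mu(k)(k,M)/k=0$. So the non-holomorphic terms cancel and $E\in M_2(N,\Q)$. Its Dirichlet series is
$$
\zeta(s)\zeta(s-1)\prod_{p\mid M}(1-p^{1-s})\prod_{p\mid N/M}(1-p^{-s}).
$$
Thus $E$ is a normalized eigenform, and $T_k\equiv a_k(E)\pmod{I_M}$ for all $k\ge1$.

Writing $\mat k001\mat10d1=\gamma\mat{(k,d)}{*}{0}{k/(k,d)}$ with $\gamma\in\mathrm{SL}_2(\Z)$, we see that any $g$ of weight $2$ satisfies
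\begin{equation}\label{eq:dilate}
a\bigl(g(kz);1/d\bigr)=\frac{(k,d)^2}{k^2}\,a(g;k/d).
\end{equation}
Therefore, for every $d\geq1$,
\begin{equation}\label{eq:const}
a(E;1/d)=-\frac1{24}\prod_{p\mid N}\Bigl(1-\frac{(p,M)(p,d)^2}{p^2}\Bigr).
\end{equation}
The cusps of $X$ are the $1/d$ with $d\mid N$, of width $N/d$; here $d=1$ gives $0$ and $d=N$ gives $\infty$. It follows that
\begin{equation}\label{eq:resE}
\Res(E)=-\frac MN\,\rho\,C_M.
\end{equation}

\subsection{A cuspidal point}\label{ss:cusp}
By \eqref{eq:resE}, $T_pC_M=a_p(E)C_M$ for all primes $p$, so $I_M$ kills the class of $C_M$ in $J(\Q)$. Put
$$
u=\prod_{k\mid N}\Delta(kz)^{n_k},\qquad n_k=\mu(k)\frac{(k,M)}{k}\cdot\frac NM\in\Z .
$$
As $\sum n_k=0$, this is a function on $X$. It lies in $\Z((q))$ and has leading coefficient $1$. Moreover
\begin{equation}\label{eq:u}
\frac{du}u=-24\frac NM\,E\,\frac{dq}q,\qquad\text{and so}\qquad \dv(u)=24\rho\,C_M .
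\end{equation}
If a prime $\ell$ divides $24\rho$, the class $P$ of $\frac1\ell\dv(u)$ is therefore a rational point killed by $(\ell,I_M)$.

\subsection{Cyclic coverings and the Shimura subgroup}\label{ss:shimura}
Let $\ell\ge5$ be prime and $L$ square-free. We identify $J_0(L)[\ell]=H^1(X_0(L)(\C),\mu_\ell)$ with the group of characters $\Gamma_0(L)\to\mu_\ell$ that are trivial on parabolic elements.

Suppose that $x\in J[\ell]$ spans a Galois-stable line. Let $x^\perp$ be its orthogonal complement for the Weil pairing. Multiplication by $\ell$ induces an isogeny $J/x^\perp\to J$, whose kernel is the Cartier dual of $\br x$. Pulling it back along the map $X\to J$ based at $\infty$ gives an \'etale covering $Y_x\to X$ over $\Q$, with a rational point above $\infty$. Over $\C$ this is the covering defined by the character $x$.

Let $\Sigma_L$ be the $\ell$-torsion of the Shimura subgroup $\ker(J_0(L)\to J_1(L))$; see \cite{LO91}. It consists of the characters of $\Gamma_0(L)/\Gamma_1(L)$, and as a Galois module
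$$
\Sigma_L=\Hom\bigl((\Z/L\Z)^\times,\mu_\ell\bigr).
$$
These characters depend only on the diagonal entries, so $\alpha_p^*=\beta_p^*$ on $\Sigma_L$. Hence $T_p$ acts on $\Sigma_L$ by $\deg\beta_p$, which is $p$ if $p\mid L$ and $p+1$ otherwise. We use Ihara's lemma in the following form \cite[Theorem 4.3]{R84}: for a prime $r\nmid L$ and $a,b\in J_0(L)[\ell]$,
\begin{equation}\label{eq:ihara}
\alpha_r^*a+\beta_r^*b=0\quad\Longrightarrow\quad a,b\in\Sigma_L .
\end{equation}

\section{The index formula}\label{sec:index}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $R=\Z_{(y)}$, and let $n>1$ be a power of $y$. Since $T_k\equiv a_k(E)\pmod{I_M}$, the ring $\T/I_M$ is a quotient of $\Z$. By the duality of \S\ref{ss:hecke}, it surjects onto $\Z/n\Z$ if and only if
\begin{equation}\label{eq:cong}
\text{some } f\in S_2(N,R)\text{ satisfies } a_k(f)\equiv a_k(E)\pmod n\text{ for all }k\ge1 .
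\end{equation}
So we must show that \eqref{eq:cong} is equivalent to $\rho\in nR$.

Suppose that $\rho\in nR$. By \eqref{eq:resE} and Lemma \ref{lem:res}, some $g\in M_2(N,R)$ has $\Res(g)=\Res(E)/n$. Then $f=E-ng$ satisfies \eqref{eq:cong}.

Conversely, let $f$ satisfy \eqref{eq:cong}. Put $F=E-f$ and $a_0=a_0(E)$. Then $F$ has the same constant terms as $E$, and
$$
F\in a_0+nqR[[q]],\qquad a(F;0)\in\rho R^\times .
$$
\begin{enumerate}
\item Case 1: $M\ne N$. Here $a_0=0$ by \eqref{eq:resE}, so $F/n\in M_2(N,R)$. Lemma \ref{lem:res} at the cusp $0$ gives $\rho\in nR$.

\item Case 2: $M=N$. The form $(F(z)-F(2z))/n$ lies in $M_2(2N,R)$. By \eqref{eq:dilate}, its constant term at $0$ is $\frac34a(F;0)/n$. Hence $3\rho\in nR$, which finishes the proof unless $y=3$.

If $y=3$, then $\varphi(N)=24\rho\in 3R$, so $N$ has a prime factor $p\equiv1\pmod 3$. The form $G=24(e(z)-2e(2z))$ has level $2$ and lies in $1+24q\Z[[q]]$. As $a_0=\pm\rho$ and $24\rho\in nR$, we get $(F-a_0G)/n\in M_2(2N,R)$. By \eqref{eq:const}, at the cusp $1/d$ with $d=2N/p$, the constant terms of $F$ and $G$ are $-a_0/p$ and $1$. Hence $(1+1/p)a_0\in nR$. Since $1+1/p$ is a unit in $R$, we get $\rho\in nR$.\qedhere
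\end{enumerate}
\end{proof}

\section{Multiplicity one}\label{sec:mult}
Throughout this section, $\ell$ is a prime not dividing $6N$.

\subsection{Multiplicative subgroups}
We begin with a crude substitute for the dimension bound of \cite{CDT25}. Here $j$ is the modular invariant.

\begin{lem}\label{lem:count}
Let $L\ge1$ be an integer. Let $F_1,\dots,F_b\in\Z((q))$ be holomorphic on $\fh$, invariant under $\gamma:z\mapsto z/(Lz+1)$, and linearly independent over $\C(j)$. Then $b=O(L^4)$, with an absolute implied constant.
\end{lem}

\begin{proof}
We may assume $b\ge5$. Put $\varepsilon=1/(8L^2)$. A point with $\im z=\varepsilon$ is $\mathrm{SL}_2(\Z)$-equivalent to a point of the standard fundamental domain of height at most $1/\varepsilon$. So $\log|j|\le cL^2$ on this line, for an absolute constant $c>0$. Let $K$ be a large integer; the error terms below may depend on $L$ and the $F_i$. Consider
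$$
F=\sum_{i=1}^b\sum_{k=0}^{K-1}c_{ik}\,j^kF_i,\qquad c_{ik}\in\Z .
$$
Vanishing to order at least $bK/4$ at $q=0$ imposes at most $bK/4+K+O(1)\le bK/2$ linear equations on the $bK$ unknowns. Their coefficients are integers. By Cauchy's estimate on $\im z=\varepsilon$, they are bounded by
$$
H=\exp\bigl(cL^2K+2\pi\varepsilon\, bK/4+O(1)\bigr).
$$
Siegel's lemma gives a non-zero solution with $|c_{ik}|\le bKH$. By independence $F\ne0$, so $F=a_nq^n+\cdots$ with $n\ge bK/4$ and $a_n$ a non-zero integer. On the line $\im z=\varepsilon$ we have
\begin{equation}\label{eq:B}
\log|F/q^n|\le B:=2cL^2K+4\pi\varepsilon n+O(\log K).
\end{equation}
By the maximum principle, \eqref{eq:B} holds whenever $\im z\ge\varepsilon$.

Now take the line $\im z=1/(2L)$. On its segment $|\re z+1/L|\le1/(2L)$, of length $1/L$, we have $|Lz+1|^2\le1/2$ and hence $\im\gamma z\ge1/L$. There \eqref{eq:B} at $\gamma z$ gives $\log|F(z)|\le B-2\pi n/L$, that is, $\log|F/q^n|\le B-\pi n/L$. Averaging the subharmonic function $\log|F/q^n|$ over one period of the line, we get
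$$
0\le\log|a_n|\le B-\frac{\pi n}{L^2}=2cL^2K-\frac{\pi n}{2L^2}+O(\log K).
$$
As $n\ge bK/4$, letting $K\to\infty$ gives $b\le16cL^4/\pi$.
\end{proof}

\begin{prop}[Vatsal]\label{prop:mu}
If $x\in J[\ell]$ spans a Galois submodule isomorphic to $\mu_\ell$, then $x\in\Sigma_N$.
\end{prop}

\begin{proof}
The covering $Y=Y_x\to X$ has constant Galois group $\Z/\ell\Z$ and splits over $\infty$. So $q$-expansion embeds $\Q(Y)$ in $\Q((q))$. Choose a generator $h$ of $\Q(Y)$ over $\Q(X)$ that is integral over $\Z[j]$. Then $h$ is holomorphic on $\fh$, and its stabilizer in $\Gamma_0(N)$ is the kernel of the character $x$.

We claim that $h\in\Z((q))$. Let $p$ be any prime. The isogeny $J/x^\perp\to J$ is \'etale on N\'eron models over $\Z_p$. For $p\ne\ell$ this holds because its degree is invertible. For $p=\ell$ the models are abelian schemes, and a finite flat group scheme over $\Z_\ell$ with generic fiber $\Z/\ell\Z$ is \'etale, as $\ell$ is odd \cite{OT70}. The cusp $\infty$ lies in the smooth locus of the Deligne--Rapoport model of $X$, with formal parameter $q$ \cite{DR73}. By the N\'eron property we get a $\Z_p[[q]]$-point of the N\'eron model of $J$, equal to zero at $q=0$. It lifts through the isogeny by Hensel's lemma. Thus the Galois covering $Y\to X$ splits over $\Frac\Z_p[[q]]$, and $h$ lies in this field. Since $\Z_p[[q]][1/q]$ is integrally closed and contains $j$, it contains $h$. This proves the claim.

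Suppose that $x\notin\Sigma_N$. Let $D$ be the product of the first $t$ primes $r\nmid N$ with $r\equiv-1\pmod\ell$. By the prime number theorem for progressions, $\log D=O(t\log t)$. For $d\mid D$, let $x_d\in J_0(ND)[\ell]$ be the pullback of $x$ by $z\mapsto dz$. These $2^t$ characters are linearly independent modulo $\Sigma_{ND}$. Indeed, if $r\nmid L$ and $\ell\nmid r-1$, then $\Sigma_{Lr}=\alpha_r^*\Sigma_L$. So \eqref{eq:ihara} shows that
$$
\alpha_r^*+\beta_r^*:\bigl(J_0(L)[\ell]/\Sigma_L\bigr)^2\longrightarrow J_0(Lr)[\ell]/\Sigma_{Lr}
$$
is injective, and independence follows by induction on $t$.

The stabilizer of $h(dz)$ in $\Gamma_0(ND)$ is $\ker x_d$. Hence the tuple $(h(dz))_{d\mid D}$ has $\ell^{2^t}$ translates under $\Gamma_0(ND)$, and it generates a finite extension of $\C(j)$ of at least that degree. This extension is spanned by monomials in the $h(dz)$. They lie in $\Z((q))$ and are holomorphic on $\fh$. They are fixed by $\mat10{ND}1$, because this matrix is parabolic. Lemma \ref{lem:count} now gives
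$$
\ell^{2^t}=O\bigl((ND)^4\bigr)=\exp\bigl(O(t\log t)\bigr),
$$
which is false for large $t$.
\end{proof}

\subsection{The Galois module $J[\m]$}
Let $\m$ be an Eisenstein maximal ideal containing $\ell$, and put $V=J[\m]$. From now on, $M$ is the product of the primes $p\mid N$ with $U_p-1\in\m$. The next lemma is due to Ribet and Yoo \cite[\S2]{Y2}; we include a proof for completeness.

\begin{lem}\label{lem:class}
We have $\m=(\ell,I_M)$ and $M>1$. Every $p\mid N$ with $p\equiv1\pmod\ell$ divides $M$.
\end{lem}

\begin{proof}
The ideal $\m$ comes from a newform $f$ of level $N'\mid N$, whose residual representation has semisimplification $1\oplus\omega$. Let $p\mid N$. Modulo $\m$, the operator $U_p$ is a root of $Z^2-a_p(f)Z+p$ if $p\nmid N'$, and equals $a_p(f)$ if $p\mid N'$. In both cases it is an eigenvalue of Frobenius at $p$ on $1\oplus\omega$ \cite[Theorem 3.1]{DDT}, so it is $1$ or $p$. This proves everything except $M>1$.

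If $M=1$, then $\ell\nmid\varphi(N)$, and $\sum_{k\mid N}\mu(k)e(kz)$ is congruent modulo $\ell$ to a cusp form. Now $e(kz)-e(z)/k\in M_2(N,\Z_{(\ell)})$ and $\sum\mu(k)/k=\varphi(N)/N$. So $-24e$ is congruent to some $g\in M_2(N,\Z_{(\ell)})$. The classical Eisenstein series of level one satisfy $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv-24e$, whence $E_{\ell+1}\equiv gE_{\ell-1}$. This is impossible, because $E_{\ell-1}$ vanishes at the supersingular points and $E_{\ell+1}$ does not \cite[\S3]{Sw73}.
\end{proof}

By Theorem \ref{thm:index}, $\ell$ divides $24\rho$, so \S\ref{ss:cusp} provides a rational point $P\in V$. By \S\ref{ss:shimura}, $\Sigma_N$ has dimension $s_0(\m)$. It is killed by $\m$ if every $p\mid M$ is $1$ modulo $\ell$, that is, if $s(\m)=s_0(\m)$. Otherwise some $U_p-1\in\m$ acts invertibly on it. Thus
\begin{equation}\label{eq:sigma}
\dim\Sigma_N[\m]=\varpi_0(\m).
\end{equation}

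\begin{prop}\label{prop:structure}
We have $P\ne0$ and $V=\br P\oplus V^0$, where $\cI_\ell$ acts on $V^0$ through $\omega$. The whole group $\GQ$ acts on $V/\br P$ through $\omega$.
\end{prop}

\begin{proof}
Let $V^0$ be the kernel of reduction modulo $\ell$ on $V$. In characteristic $\ell$ we have the Eichler--Shimura relation $T_\ell=\Fr+\Ver$, and $T_\ell\equiv1\pmod\m$. On the connected part of the $\m$-component of the group scheme $J[\ell]$, the map $\Fr$ is nilpotent and $T_\ell$ is invertible, so $\Ver$ is invertible. This part is therefore of multiplicative type, and $\cI_\ell$ acts on $V^0$ through $\omega$.

We treat $V/V^0$ as in \cite[II, \S14]{M77}. Since $\Ver$ kills $J(\overline\F_\ell)[\ell]$, reduction maps $V$ into $J(\F_\ell)[\m]$. Represent a point of this group by a divisor $D$ over $\F_\ell$, and write $\ell D=\dv(v)$. The regular differential $dv/v=\sum a_nq^n\,dq/q$ depends additively on the point. It vanishes only if $v$ is an $\ell$-th power, that is, only for the zero point. It is an eigenvector for all $T_p$ with $p\neq\ell$. Being logarithmic, it is fixed by the Cartier operator, so $a_{\ell n}=a_n$. Hence it vanishes if $a_1=0$, and $a_1$ embeds $V/V^0$ in $\F_\ell$. By \eqref{eq:u}, $P$ maps to $-24N/M\ne0$. This proves the first assertion.

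By the Eichler--Shimura relation and Chebotarev's theorem, $(g-1)(g-\omega(g))=0$ on $V$ for all $g\in\GQ$. Choose $\tau\in\cI_\ell$ with $\omega(\tau)=-1$. It acts by $-1$ on $V/\br P$, so on this quotient the relation for $g\tau$ reads $(g+1)(g-\omega(g))=0$. Subtracting the two relations gives $g=\omega(g)$ on $V/\br P$.
\end{proof}

\begin{lem}\label{lem:ram}
Suppose that $V$ is ramified at a prime $p\mid N$. Then
\begin{enumerate}
\item $V^{\cI_p}$ has codimension $1$ in $V$, and $p\equiv\pm1\pmod\ell$;
\item $M\ne p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition \ref{prop:structure}, $\cI_p$ acts unipotently, hence through its maximal pro-$\ell$ quotient $\Z_\ell(1)$. Let $\sigma\in\cI_p$ map to a generator of this quotient. Then $\nu=\sigma-1$ maps $V/\br P$ onto $\br P$, so $V^{\cI_p}$ has codimension $1$. A Frobenius element $\phi$ at $p$ acts by $p$ on $V/\br P$ and trivially on $P$, so $\phi\nu\phi^{-1}=p^{-1}\nu$. The tame relation $\phi\sigma\phi^{-1}=\sigma^p$ gives $\phi\nu\phi^{-1}=p\nu$. Hence $p^2\equiv1\pmod\ell$.

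(2) Choose $Q\in J(\overline\Q)$ with $\ell Q=[0]-[\infty]$. It is a torsion point by the Manin--Drinfeld theorem, and its prime-to-$\ell$ part is rational. Since $J$ is semistable at $p$ \cite{DR73}, we have $(\sigma-1)^2=0$ on $J[\ell^\infty]$ \cite[\S3.5]{Gro72}. So $(\sigma-1)Q$ is a point of $J[\ell]$ fixed by $\sigma$. As $\sigma$ preserves the Weil pairing, this point is orthogonal to $(\sigma-1)J[\ell]$, which contains $P$. Hence $\sigma$ fixes the image of $Q$ in $J/P^\perp$. This image is a point of $Y_P$ above the cusp $0$.

On the other hand, $Y_P$ is the $\mu_\ell$-torsor attached to $P$ that is trivial at $\infty$. Since $u$ has leading coefficient $1$, it is the covering defined by $u^{1/\ell}$. Its fiber over $0$ therefore consists of the $\ell$-th roots of the leading coefficient $\kappa$ of $u(-1/(Nz))$. From $\Delta(-1/z)=z^{12}\Delta(z)$ we get $\kappa=\prod_k k^{-12n_k}$. If $M=p$, then
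$$
\mathrm{ord}_p(\kappa)=-12\sum_{p\mid k}n_k=12\,\varphi(N/p),
$$
which is prime to $\ell$ by Lemma \ref{lem:class}. Then $\sigma$ moves every $\ell$-th root of $\kappa$, a contradiction.
\end{proof}

\subsection{The dimension of $J[\m]$}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Both eigenspaces of complex conjugation on $H_1(X(\C),\Z_\ell)$ are faithful $\T$-modules. So both have non-zero $\m$-torsion modulo $\ell$, and $\dim V\ge2$.

Let $W=\bigcap_{p\mid N}V^{\cI_p}$. By Lemma \ref{lem:ram}(1), its codimension in $V$ is at most $\varpi_\ell(S_\m)$. In view of \eqref{eq:sigma}, it remains to show that
$$
W=\br P\oplus\Sigma_N[\m].
$$
The sum is direct and lies in $W$, because $\GQ$ acts on the summands by $1$ and $\omega$.

As $W$ contains $P$, it is Galois-stable by Proposition \ref{prop:structure}. The map $g\mapsto g-1$ embeds the Galois group of $\Q(\mu_\ell,W)/\Q(\mu_\ell)$ equivariantly in $\Hom(W/\br P,\br P)$, on which $\GQ$ acts by $\omega^{-1}$. This abelian extension is unramified away from $\ell$ by the definition of $W$, and at $\ell$ by Proposition \ref{prop:structure}. Herbrand's theorem \cite[Theorem 6.17]{Wa97} says that, for odd $i$ with $3\le i\le\ell-2$, the $\omega^i$-part of the $\ell$-class group of $\Q(\mu_\ell)$ vanishes unless $\ell$ divides the Bernoulli number $B_{\ell-i}$. Here $i=\ell-2$ and $B_2=1/6$, so the extension is trivial.

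Thus $\GQ$ acts on $W$ through a group of order prime to $\ell$, and $W$ is the direct sum of $\br P$ and copies of $\mu_\ell$. These copies lie in $\Sigma_N$ by Proposition \ref{prop:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Since $S_\m\subseteq S_N\cup\{\ell\}$, we have $\varpi_\ell(S_\m)\le1$. If $\varpi_0(\m)=0$, Theorem \ref{thm:bound} gives $\dim V=2$. Otherwise $s(\m)=s_0(\m)=1$. Then $M$ is a prime congruent to $1$ modulo $\ell$, and no other prime factor of $N$ is congruent to $\pm1$. By Lemma \ref{lem:ram}(2), $V$ is unramified at $M$. So $\varpi_\ell(S_\m)=0$, and Theorem \ref{thm:bound} again gives $\dim V=2$.
\end{proof}

\end{document}
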